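\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}

\title{Borsuk--Ulam type theorems by counting paths through one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akopyan, Karasev, and Volovikov that a map of even degree between manifolds identifies two distant points. The proof compares two degrees over a single point and needs no information about the singularities of the map.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a generalization, found by A.~Akopyan, R.~Karasev, and A.~Volovikov~\cite{akv}, of the following classical result~\cite{borsuk}:

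\begin{theorem}[K.~Borsuk, S.~Ulam, 1933]
\label{theorem:bu}
If $f : S^n\to\mathbb R^n$ is continuous, then $f(x)=f(-x)$ for some $x\in S^n$.
\end{theorem}

In the generalization (Theorem~\ref{theorem:main} below) both $S^n$ and $\mathbb R^n$ are replaced by manifolds. Its proof in~\cite{akv} follows M.~Gromov~\cite{gromov}: the fibers of a generic smooth map form an essential family in the space of $0$-cycles, and this family is contracted by moving pairs of points to their midpoints. A version with chains is outlined in~\cite[Remark~3.1]{akv}. For maps of triangulable manifolds to $\mathbb R^n$, I.~Shirokov, A.~Malyutin, and A.~Volkova~\cite[Section~2]{smv} recently obtained a stronger conclusion. They show that the closure of the double point set of a generic PL map is a pseudomanifold, and compare the degrees of the projection and of the midpoint map on one of its components. Their argument is the closest to ours.

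The midpoint homotopy and the comparison of degrees thus belong to these authors. All these proofs, however, construct a global cycle, so they have to examine the folds of the map, where two points of a fiber merge. Our observation is that no such cycle is needed. It is enough to count the paths through one point near which the map is injective, and merging pairs never enter this count.

The whole proof for smooth manifolds, the setting of the proof in~\cite{akv}, is in Section~\ref{section:proof}. Section~\ref{section:top} makes the same count for topological manifolds. As a by-product, in Section~\ref{section:hopf} we remove the injectivity radius assumption from the Hopf type theorem of~\cite{akv}.

\section{A Borsuk--Ulam type theorem for short path maps}

Manifolds are Hausdorff, second countable, and without boundary. Homology and cohomology have coefficients in $\mathbb F_2$, and $\Delta(X)\subset X\times X$ is the diagonal. A map $f : X\to Y$ of $n$-manifolds, with $X$ closed and nonempty, has \emph{even degree} if $f_*[X]=0$ in $H_n(Y)$.

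\begin{definition}[\cite{akv}]
A \emph{short path map} $s$ assigns a path $s(x,y) : [0,1]\to X$ from $x$ to $y$, continuously, to every pair $(x,y)$ in a symmetric open neighborhood $\mathcal D(s)$ of $\Delta(X)$, so that
\[
s(y,x)(t)=s(x,y)(1-t)\quad\text{and}\quad s(x,x)(t)=x .
\]
\end{definition}

Here is the result to be proved, \cite[Theorem~2.3]{akv}:

\begin{theorem}[A.~Akopyan, R.~Karasev, A.~Volovikov, 2012]
\label{theorem:main}
Let $f$ be a continuous map of even degree from a closed $n$-manifold $X$ to an $n$-manifold $Y$, and let $s$ be a short path map on $X$. Then the set
\[
C(f)=\{(x,y)\in X\times X : f(x)=f(y)\}
\]
is not contained in $\mathcal D(s)$.
\end{theorem}

Joining non-antipodal points of $S^n$ by shortest arcs, one recovers Theorem~\ref{theorem:bu}, as well as its extension to even degree maps $S^n\to Y$ due to Conner and Floyd~\cite{cf}. Neither result is used below.

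\section{Double points and the proof of Theorem~\ref{theorem:main}}
\label{section:proof}

We recall the mod $2$ degree over a point~\cite[VIII.4]{dold}. Let $h : M\to N$ be a continuous map of $d$-manifolds, not necessarily compact or connected, and let $K=h^{-1}(p)$ be compact. Then $\deg_p h$ is the image of the fundamental class $[M]_K\in H_d(M,M\setminus K)$ in $H_d(N,N\setminus p)=\mathbb F_2$. For smooth $h$ and a regular value $p$ this is the parity of $|K|$. It has the following standard properties.

\begin{itemize}
\item[(a)] The degree is constant along a homotopy $h_t$ for which $\{(z,t) : h_t(z)=p\}$ is compact.
\item[(b)] The degree depends only on the restriction of $h$ to a neighborhood of $K$. It changes by $1$ if we delete from $M$ a point of $K$ at which $h$ is a local homeomorphism.
\item[(c)] The degree is $0$ if $h$ factors through a double covering $\pi : M\to \overline M$, because $\pi_*[M]_K=2[\overline M]_{\pi(K)}=0$.
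\end{itemize}

Any map $f$ between $n$-manifolds can be \emph{straightened} at a given point. Namely, in charts centered at this point and at its image, replace $f(x)$ by
\[
(1-\lambda(x))f(x)+\lambda(x)x,
\]
where the bump function $\lambda$ equals $1$ near the origin. The new map has the same value at the given point and is a local homeomorphism there. It is joined to $f$ by a homotopy, which is as small as we wish if the support of $\lambda$ is small.

The next lemma is what replaces the study of folds.

\begin{lemma}
\label{lemma:compact}
If $X$ is compact, $C(f)\subset\mathcal D(s)$, and $f$ is injective on an open neighborhood $U$ of $p\in X$, then the set
\[
Z=\{(x,y,t)\in C(f)\times[0,1] : x\ne y,\ s(x,y)(t)=p\}
\]
is compact.
\end{lemma}

\begin{proof}
The path $s(x,x)$ passes through $p$ only if $x=p$, and two distinct points of $U$ have distinct images. So in the definition of $Z$ we may replace $x\neq y$ by the closed condition $(x,y)\notin U\times U$.
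\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} for smooth $X$ and $Y$]
Suppose that $C(f)\subset\mathcal D(s)$. The complement of $\mathcal D(s)$ is compact, so this inclusion, like the degree, survives small perturbations of $f$. Make $f$ smooth and straighten it at some point. By a further $C^1$-small perturbation make $f\times f$ transversal to $\Delta(Y)$ outside $\Delta(X)$.\footnote{This is standard~\cite[III.3.2]{gg}. Embed $X\subset\mathbb R^k$ and $Y\subset\mathbb R^l$, let $r$ be the projection of a tubular neighborhood onto $Y$, and put $f_L=r\circ(f+L)$ for small affine maps $L:\mathbb R^k\to\mathbb R^l$. The values of $L$ at two distinct points vary independently, so $(x,y,L)\mapsto(f_L(x),f_L(y))$ is a submersion for $x\ne y$. By Sard's theorem almost every $L$ will do.} Then
\[
M=C(f)\setminus\Delta(X)
\]
is an $n$-manifold, in general not compact. Since $f$ has a regular point, its image has interior points and therefore contains a regular value $q=f(p)$. Consider the maps
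\[
h_t : M\to X,\qquad h_t(x,y)=s(x,y)(t).
\]
As $f$ is injective near $p$, Lemma~\ref{lemma:compact} and (a) show that $\deg_p h_t$ is defined and does not depend on~$t$.

The map $h_0$ is the projection $(x,y)\mapsto x$. The preimage of $p$ consists of the pairs $(p,y)$ with $y\in f^{-1}(q)\setminus\{p\}$, and their number is odd because $f$ has even degree. At each of them $h_0$ is a local homeomorphism, since $f$ is invertible near $y$. Hence $\deg_p h_0=1$.

The map $h_{1/2}$ is invariant under the free involution $(x,y)\mapsto(y,x)$ of $M$. Hence $\deg_p h_{1/2}=0$ by (c), a contradiction.
\end{proof}

\begin{remark}
The double point manifold $M$ is a classical object, and the odd count for its projection appears, for example, in S.~Melikhov's paper~\cite[proof of Proposition~2]{melikhov}. Note that we never ask what the closure of $M$ looks like.
\end{remark}

\section{Topological manifolds}
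\label{section:top}

Smoothness served only to make $M$ a manifold and to count the preimages of $q$. Both uses disappear if we treat $f(x)=f(y)$ as one more equation and replace the degree by an intersection number.

Let $A$ be a closed subset of a manifold $N$, covered by charts in which $(N,A)$ becomes $(\mathbb R^d\times\mathbb R^k,0\times\mathbb R^k)$. The \emph{Thom class} $u_A\in H^d(N,N\setminus A)$ is nonzero in every such chart, and it is the only class that is nonzero in a family of such charts covering $A$, see~\cite[VIII.11]{dold}. For a $d$-manifold $W$ and a map $F : W\to N$ with $K=F^{-1}(A)$ compact, the mod $2$ \emph{intersection number} is
\[
F\cdot A=\langle F^*u_A,[W]_K\rangle .
\]
When $A$ is a point, this is the degree over that point. Any larger compact set may be used in place of $K$, so $F_t\cdot A$ is constant along a homotopy for which $\{(w,t) : F_t(w)\in A\}$ is compact. Property (c) takes the following form.

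\begin{lemma}
\label{lemma:even}
If $F$ is equivariant with respect to a free involution of $W$ and an involution of $N$ preserving $A$, then $F\cdot A=0$.
\end{lemma}

\begin{proof}
Replacing $N$, $A$, $F$ by $W\times N$, $W\times A$, $(\id,F)$ does not change $F^*u_A$, so we may assume that both involutions are free. Pass to the quotients, marked by bars. By its local description, $u_A$ is the pullback of $u_{\overline A}$. Hence $F^*u_A=\pi^*\overline F{}^*u_{\overline A}$ for the double covering $\pi : W\to\overline W$, while $\pi_*[W]_K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} for topological $X$ and $Y$]
Suppose that $C(f)\subset\mathcal D(s)$. Keeping this inclusion, straighten $f$ at any point $p$, and let $q=f(p)$. Put $W=\mathcal D(s)\setminus\Delta(X)$, $A=\{p\}\times\Delta(Y)$, and
\[
F_t : W\to X\times Y\times Y,\qquad F_t(x,y)=\bigl(s(x,y)(t),f(x),f(y)\bigr).
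\]
The dimension of $W$ and the codimension of $A$ equal $2n$. By Lemma~\ref{lemma:compact} the number $F_t\cdot A$ is defined and does not depend on $t$. By Lemma~\ref{lemma:even}, applied to the exchange of $x$ with $y$ and of the two copies of $Y$, we have $F_{1/2}\cdot A=0$.

On the other hand, $F_0=G\circ(\id\times f)$ with $G(x,z)=(x,f(x),z)$, and $G^{-1}(A)=\{(p,q)\}$. Take charts centered at $p$ and $q$, and give a point $(x,a,b)$ near $(p,q,q)$ the coordinates $(x,\,b-a,\,a-f(x))$. Then $A$ is defined by the vanishing of the first two, and $G$ is a local homeomorphism onto the slice where the third vanishes. Thus $G^*u_A=u_{(p,q)}$ and
\[
F_0\cdot A=\deg_{(p,q)}\bigl((\id\times f)|_W\bigr).
\]
On the whole of $X\times X$ the map $\id\times f$ has even degree. The only preimage of $(p,q)$ outside $W$ is $(p,p)$, where $\id\times f$ is a local homeomorphism. So $F_0\cdot A=1$ by (b), a contradiction.
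\end{proof}

\section{A Hopf type result}
\label{section:hopf}

H.~Hopf~\cite{hopf} proved the next theorem for $Y=\mathbb R^n$. In~\cite[Theorem~5.1]{akv} it is proved for open manifolds $Y$ and for $\delta$ not exceeding the injectivity radius of $X$; in that range the ends of the geodesic are at distance exactly $\delta$. Lemma~\ref{lemma:even} makes the bound on $\delta$ unnecessary.

\begin{theorem}
\label{theorem:hopf}
Let $f$ be a continuous map from a closed Riemannian $n$-manifold $X$ to an $n$-manifold $Y$. Assume that $f(X)$ is not an open subset of $Y$, as is always the case when $Y$ has no compact components. Then for every $\delta>0$ the map $f$ takes equal values at the ends of some geodesic of length $\delta$.
\end{theorem}

\begin{proof}
Choose $p$ so that $q=f(p)$ is not an interior point of $f(X)$. Let $B\subset T_pX$ be the open ball of radius $\delta$ about the origin, and let $g=f\circ\exp_p$. If the required geodesic does not exist, then
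\begin{equation}
\label{equation:boundary}
F_t(v):=\bigl(g(-tv),\,g((1-t)v)\bigr)\notin\Delta(Y)\quad\text{for } v\in\partial B,\ 0\le t\le 1/2 .
\end{equation}
For $t=0$ this says that $q\notin g(\partial B)$. So the degree of $g|_B$ is defined and constant over a small ball about $q$. Some points of this ball have no preimages, hence $\deg_q (g|_B)=0$.

Straighten $g$ at the origin, keeping this degree and~\eqref{equation:boundary}, and consider the resulting maps $F_t$ on $W=B\setminus\{0\}$. Now $g$ is injective near the origin, so $F_t(v)\notin\Delta(Y)$ also for all small $v\neq0$, uniformly in $t$. Therefore $F_t\cdot\Delta(Y)$ is defined and does not depend on $t$. The map $F_{1/2}$ is equivariant for $v\mapsto -v$, so this number is $0$ by Lemma~\ref{lemma:even}. But $F_0(v)=(q,g(v))$, and (b) gives
\[
F_0\cdot\Delta(Y)=\deg_q (g|_W)=\deg_q (g|_B)+1=1,
\]
a contradiction.
\end{proof}

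\begin{remark}
Sliding a geodesic segment through an extreme point is Hopf's own idea. Making a map standard near the origin and pairing off the remaining solutions is familiar from proofs of Borsuk's theorem on odd maps. The assumption on $f(X)$ cannot be replaced by evenness of the degree, as the map $z\mapsto z^2$ of the unit circle shows for $0<\delta<\pi$ (compare~\cite[Section~4]{akv}).
\end{remark}

\end{document}
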